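\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sC}{\mathsf C}
\newcommand{\cl}{\mathfrak c}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Question}{Question}
\newtheorem*{NNTheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[Phase transitions for random multicurves]
{Phase transitions for random multicurves and random square-tiled surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
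Let $K_g$ be the number of components of a random multicurve of genus $g$, or the number of maximal horizontal cylinders of a random square-tiled surface of genus $g$. Delecroix, Goujard, Zograf and Zorich found the asymptotics of $\E(t^{K_g})$ for $|t|<8/7$ and of $\Prob(K_g=k)$ for $k$ up to about $1.33\log g$. We give an asymptotic equivalent of $\E(t^{K_g})$ which is uniform over all $t>0$. We prove that the approximation of $\Prob(K_g=k)$ by random permutations holds if and only if $k=o(g^{1/3}\log g)$. This is also the exact range in which a multicurve with $k$ components is typically non-separating.

We then describe the whole range $1\le k\le 3g-3$. It contains two discontinuous phase transitions, at $k\approx 2.72\,g^{1/2}(\log g)^{3/4}$ and at $3g-3-k\approx 3.75\,g^{4/5}$. We obtain an asymptotic equivalent of $\Prob(K_g=k)$ in the two outer phases, and logarithmic asymptotics between them.
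\end{abstract}

\maketitle

\section{Introduction and statements of main results}

\noindent\textbf{Cycles of a random permutation.}
The number of cycles of a uniform random permutation is a sum of independent Bernoulli variables. Its distribution is therefore log-concave, and its behavior far from the mean has been understood since the work of L.~Moser and M.~Wyman~\cite{MW}. The components of a random multicurve of large genus are known to imitate the cycles of a permutation. We determine how far this analogy extends and what replaces it afterwards.
\medskip

\noindent\textbf{Components of a random multicurve.}
The frequencies of M.~Mirzakhani~\cite{Mir} define a probability measure on topological types of integral multicurves on a closed surface of genus $g$. Let $K_g$ be the number of components, counted without multiplicities, and let $p_g(k)=\Prob(K_g=k)$. By~\cite{DGZZ1}, $p_g$ is also the law of the number of maximal horizontal cylinders of a random square-tiled surface in the moduli space $\mathcal Q_g$ of holomorphic quadratic differentials.

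Weight the permutations of $3g-3$ elements by a factor $\zeta(2j)/2$ for each cycle of length $j$, and let $q_g$ be the resulting law of the number of cycles. (It is denoted by $q_{3g-3,\infty,1/2}$ in~\cite{DGZZ2}.) Building on the work of A.~Aggarwal~\cite{Agg}, V.~Delecroix, \'E.~Goujard, P.~Zograf and A.~Zorich established in~\cite[Theorems 1.12, 5.1, 5.2]{DGZZ2} the mod-Poisson convergence
\begin{equation}\label{eq:modP}
\E(t^{K_g})\sim(6g-6)^{\frac{t-1}2}\frac{\sqrt\pi}{\Gamma(t/2)}
\qquad\text{for }|t|<\tfrac87,
\end{equation}
and the equivalence $p_g(k)\sim q_g(k)$ for $k\le x\log g$, where $x<2/\log\frac92\approx1.33$. The relative error in the latter is at best $O(g^{-1/4}(\log g)^{24})$. They expected both ranges to be larger.

\begin{Question}
How likely is a random multicurve to have $k$ components, for an arbitrary $k\le 3g-3$, and what does it look like when it does?
\end{Question}

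\noindent\textbf{The generating function.}
All asymptotic statements refer to $g\to+\infty$. Put
\begin{align*}
\varpi_g&=\sqrt{12\pi(g-1)}\left(\frac{e\pi^6}{288^2(g-1)}\right)^{g-1},\\
M_g^-(t)&=(6g-6)^{\frac{t-1}2}\frac{\sqrt\pi}{\Gamma(t/2)}\exp\Big(\frac{t^3}{18g}\Big),\\
M_g^+(t)&=\varpi_g\,t^{3g-3}\exp\left((g-1)\Big(\frac{24}{5t}+\frac{32}{5t^2}+\frac{2368}{125t^3}\Big)\right).
\end{align*}

\begin{Theorem}\label{th:gf}
Uniformly over all real $t>0$,
\[
\E(t^{K_g})\sim
\begin{cases}
M_g^-(t)&\text{if }t\le 3g^{1/3},\\
M_g^-(t)+M_g^+(t)&\text{if }3g^{1/3}\le t\le 4g^{1/3},\\
M_g^+(t)&\text{if }t\ge 4g^{1/3}.
\end{cases}
\]
For bounded $t$ the relative error is $O(1/g)$.
\end{Theorem}

Thus \eqref{eq:modP} holds for all positive $t=o(g^{1/3})$, and it fails on the scale $g^{1/3}$. Near $t=3.166\,g^{1/3}$ the dominant contribution jumps to multicurves with almost $3g-3$ components. For complex $t$, see Remark~\ref{rm:complex}.
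\medskip

\noindent\textbf{The range of the permutation model.}
A multicurve is \emph{non-separating} if the complement of the underlying reduced multicurve is connected.

\begin{Theorem}\label{th:range}
Uniformly for $k=O(g^{1/3}\log g)$,
\[
p_g(k)=q_g(k)\left(1+O\Big(\frac{(1+k/\log g)^3}{g}\Big)\right).
\]
If $1\le k\le3g-3$ and $k/(g^{1/3}\log g)\to x\in[0,+\infty]$, then
\[
\lim\frac{q_g(k)}{p_g(k)}=\lim\Prob(\text{non-separating}\mid K_g=k)=e^{-3x^3/2}.
\]
\end{Theorem}

\noindent\textbf{The distribution $p_g$ in the whole range.}
Throughout the paper we write
\[
N=2g-2,\quad L=\log g,\quad m=3g-3-k,\quad k_*=g^{1/2}L^{3/4},\quad m_*=g^{4/5}.
\]
The two transitions are governed by the same function. For $\rho,\sigma>0$ and $\theta\in[0,1]$ let
\begin{gather*}
J(\theta)=-\theta-(1-\theta)\log(1-\theta),\\
\varphi_\rho(\sigma,\theta)=\rho\theta\log(\sigma\theta/e)+J(\theta),\qquad
\Phi_\rho(\sigma)=\max_\theta\varphi_\rho(\sigma,\theta).
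\end{gather*}
Let $\theta_\rho\in(0,1)$ solve $(1+\rho)\theta+\log(1-\theta)=0$, and put $\sigma_\rho=\theta_\rho^{-1}(1-\theta_\rho)^{-1/\rho}$. For $\sigma<\sigma_\rho$ the maximum is attained at $\theta=0$. For $\sigma>\sigma_\rho$ it is attained at the larger root $\theta_\rho(\sigma)$ of the equation $\sigma\theta(1-\theta)^{1/\rho}=1$, and $\theta_\rho(\sigma)>\theta_\rho$; see Lemma~\ref{lm:phi}. We use the parameters
\[
\sigma^-=\frac{\pi^6}{3888}\Big(\frac k{k_*}\Big)^4,\qquad
\sigma^+=\frac{5\sqrt{30}}{3\pi^3}\Big(\frac m{m_*}\Big)^{5/2}.
\]
Let $\kappa_-\approx2.72$ be the value of $k/k_*$ at which $\sigma^-=\sigma_{1/3}$. Let $\kappa_+\approx3.75$ be the value of $m/m_*$ at which $\sigma^+=\sigma_{2/3}$. Finally, for $0<t\le\sqrt g$ put
\begin{gather*}
T(t)=\frac{24t}{\pi^2}\sum_{y\ge1}\frac{(2y-1)!!}{(y+2)!}\Big(\frac{\pi^2t^2}{36N}\Big)^y=\frac{t^3}{9N}+\cdots,\\
M_g(t)=(6g-6)^{\frac{t-1}2}\frac{\sqrt\pi}{\Gamma(t/2)}\,e^{T(t)}.
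\end{gather*}

\begin{Theorem}\label{th:all}
Fix $\varepsilon\in(0,1)$. The following estimates are uniform in the stated ranges.
\begin{itemize}
\item[(a)] If $L\le k\le(\kappa_--\varepsilon)k_*$ and $t\in(0,\sqrt g)$ is the solution of $tM_g'(t)=kM_g(t)$, then
\[
p_g(k)\sim\frac{M_g(t)}{t^k\sqrt{2\pi k}}.
\]
\item[(b)] If $\varepsilon\le k/k_*\le1/\varepsilon$, then
\[
\log p_g(k)=k\log\frac{eL}{4k}+k\,\Phi_{1/3}(\sigma^-)+o(k).
\]
\item[(c)] If $k\ge k_*$, $m\ge m_*$ and $\alpha=k/(3g-3)$, then
\begin{multline*}
\log p_g(k)=\alpha\log\varpi_g+(g-1)\big(\alpha\log\alpha+2(1-\alpha)\log(1-\alpha)\big)\\
+O\big(gk^{1/3}m^{-2/3}+g^{2/3}k^{-1/3}L\big).
\end{multline*}
\item[(d)] If $\varepsilon\le m/m_*\le1/\varepsilon$, then
\[
\log p_g(k)=\log\varpi_g+m\log\frac{12eN}{5m}+m\,\Phi_{2/3}(\sigma^+)+o(m).
\]
\item[(e)] If $0\le m\le(\kappa_+-\varepsilon)m_*$, then
\[
p_g(k)\sim\varpi_g\frac{(12N/5)^m}{m!}
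\exp\Big(\frac{5m^2}{9N}+\frac{11m^3}{162N^2}+b_4\frac{m^4}{N^3}+b_5\frac{m^5}{N^4}\Big),
\]
where $b_4,b_5$ are rational constants defined in Section~\ref{ss:clusters}.
\end{itemize}
\end{Theorem}

The error in (c) is $o(\min(k,m))$ as soon as $k/k_*$ and $m/m_*$ tend to infinity. It is $O(g^{2/3})$ when $\alpha$ stays away from $0$ and $1$. By (e), the probability of a pants decomposition is asymptotic to $\varpi_g$.
\medskip

\noindent\textbf{Shape of a multicurve with $k$ components.}
We call the connected components of the complement of a reduced multicurve its \emph{pieces}. For a square-tiled surface they correspond to the singular horizontal layers.

\begin{Theorem}\label{th:shape}
Conditionally on $K_g=k$, the following hold with probability tending to $1$.
\begin{itemize}
\item[(a)] If $k\le(\kappa_--\varepsilon)k_*$, all pieces but one are pairs of pants. There are $o(k)$ of them, and they span a forest in the dual graph.
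\item[(b)] If $k/k_*\to\kappa\in(\kappa_-,\infty)$, the number of pairs of pants is $\big(\frac23\theta_{1/3}(\sigma^-)+o(1)\big)k$.
\item[(c)] If $k/k_*\to\infty$ and $m/m_*\to\infty$, there are $2k/3$ pairs of pants and a piece of genus $m/3$, both up to $o(\min(k,m))$.
\item[(d)] If $m/m_*\to\kappa\in(\kappa_+,\infty)$, one piece has genus $\big(\frac13\theta_{2/3}(\sigma^+)+o(1)\big)m$ and all the others have genus $o(m)$.
\item[(e)] If $m\le(\kappa_+-\varepsilon)m_*$, every piece is a sphere with at most eight holes.
\end{itemize}
\end{Theorem}

Since $\theta_{1/3}\approx0.454$ and $\theta_{2/3}\approx0.676$, both transitions are discontinuous. At the first one, the proportion of curves that bound pairs of pants jumps from $0$ to about $45\%$. At the second one, the largest genus of a piece drops from about $0.225\,m$ to $0$.

The asymptotics in Theorem~\ref{th:all}(b)--(d) are only logarithmic. We do not obtain an equivalent of $p_g(k)$ at or between the two transitions.
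\medskip

\noindent\textbf{Approach and related work.}
As in~\cite{DGZZ2}, we start from the sum over stable graphs of~\cite{DGZZ1}. Aggarwal~\cite{Agg} proved that this sum is dominated by graphs with one vertex. The same reduction, with $O(\log g)$ edges, underlies the Poisson--Dirichlet law for the lengths of components found by V.~Delecroix and M.~Liu~\cite{DL}. Here we have to deal with ranges in which other graphs dominate.

Our input on intersection numbers is the uniform estimate of J.~Guo, D.~Yang and D.~Zagier~\cite{GYZ}, which extends that of~\cite{Agg}. We count graphs by pairing half-edges, as in the configuration model~\cite{Bol}. Close to pants decompositions we split the edge weight into a part of rank one and a non-negative remainder, which leads to a finite cluster expansion. The mechanism behind the two jumps resembles the formation of droplets described by M.~Biskup, L.~Chayes and R.~Koteck\'y~\cite{BCK}.
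\medskip

\noindent\textbf{Structure of the paper.}
Section~\ref{s:back} collects the tools. Section~\ref{s:exp} gives matching exponential bounds for $m\ge m_*$. Sections~\ref{s:few} and~\ref{s:top} treat the ranges $k=O(k_*)$ and $m=O(m_*)$. The theorems above are deduced in Section~\ref{s:proofs}.

The letters $c,C$ denote positive constants which may change from line to line, $g$ is large, and $x_+=\max(x,0)$.

\section{Background material}\label{s:back}

\subsection{Weights of stable graphs}
The stable graph $\Gamma$ of a multicurve has a vertex for each piece and an edge for each component. By~\cite{DGZZ1} (see also~\cite[Section 2]{DGZZ2}) its probability is proportional to
\[
\Vol(\Gamma)=\frac{2^{6g-5}(4g-4)!}{(6g-7)!}\cdot\frac{2^{1-|V(\Gamma)|}}{|\Aut\Gamma|}\,
\mathcal Z\Big(\prod_{\text{edges}}x_i\prod_{\text{vertices}}N_{h,n}\Big).
\]
Here each edge carries a variable $x_i$. A vertex of genus $h$ and valence $n$ carries the polynomial
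\[
N_{h,n}=2^{6-5h-2n}\sum_d\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_h\prod_i\frac{x_i^{2d_i}}{d_i!}
\]
in the variables of its half-edges. The linear map $\mathcal Z$ replaces each $x_i^j$ by $j!\,\zeta(j+1)$.

Define the \emph{size} of a vertex as $X=2h-2+n$ and its \emph{dimension} as $D=3h-3+n$. For a graph with $k$ edges,
\begin{equation}\label{eq:XD}
3X=2D+n,\qquad X=D+1-h,\qquad\sum X=N,\qquad\sum D=m.
\end{equation}
Pairs of pants have $D=0$. All other vertices have $X\le2D$.

A \emph{labelling} assigns an odd positive integer $a_i=2d_i+1$ to each half-edge, so that the labels at each vertex add up to $3X$. Put
\begin{gather*}
\sC(a)=\frac{4^h\prod a_i!!}{3^X(X-1)!}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_h,\qquad
v(a)=\tfrac14(X-1)!\,\sC(a),\\
\omega(a,b)=2^{2-a-b}\,\frac{(a+b-1)!}{a!\,b!}\,\zeta(a+b).
\end{gather*}
The \emph{weight} of a labelled graph is the product of $v$ over its vertices and of $\omega$ over its edges, divided by the number of its automorphisms. Since
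\[
\tfrac12N_{h,n}=(3/4)^X2^n\sum_av(a)\prod_i x_i^{a_i-1}/a_i!,
\]
the number $\Vol(\Gamma)$ equals $4\cdot48^N(2N)!/(3N-1)!$ times the total weight of the labelled graphs over $\Gamma$. Hence $p_g(k)$ is proportional to the total weight $W(k)$ of connected labelled graphs of size $N$ with $k$ edges.

To sum weights, we sum over lists of $V$ vertices with ordered half-edges and over pairings of the half-edges, with the factor $1/(V!\prod n!)$.

\begin{Lemma}\label{lm:edge}
Let $\zeta_2=\zeta(2)$ and $\nu_a=2^{1-a}\zeta(a+1)/\zeta_2$, so that $\nu_1=1$ and $\nu_a\le\nu_3=\pi^2/60$ for $a\ge3$. For odd $a,b$:
\begin{itemize}
\item[(a)] $\sum_{a+b=2j}\omega(a,b)=\zeta(2j)/j$. In particular, $\omega(a,b)\le\omega(1,1)=\zeta_2$.
\item[(b)] $\sum_b\omega(a,b)z^b\le4\zeta_2(2-z)^{-a}$ for $0<z<2$, and $\sum_b\omega(1,b)=2$.
\item[(c)] $\omega(a,b)=\zeta_2\big(\nu_a\nu_b+\omega'(a,b)\big)$, where $0\le\omega'\le1$ and $\omega'(1,b)=0$.
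\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) follows from $\sum_{a\text{ odd}}\binom{2j}a=2^{2j-1}$. For (b), use $\omega(a,b)\le4\zeta_2\binom{a+b-1}b2^{-a-b}$ and $\sum_j\zeta(2j)4^{-j}=\sum_i(4i^2-1)^{-1}=\frac12$. For (c), note that $\omega(1,b)=\zeta_2\nu_b$. If $a,b\ge3$, then $\zeta_2\nu_a\nu_b\le2^{2-a-b}\le\omega(a,b)$, because $\zeta(4)^2<\zeta(2)$.
\end{proof}

\subsection{Uniform asymptotics of correlators (after Guo, Yang and Zagier)}

\begin{NNTheorem}[{\cite[Theorem 1]{GYZ}}]
If all $a_i\ge3$, then $\sC(a)=1/\pi+O(1/h)$, uniformly in $n$ and $a$.
\end{NNTheorem}

As in~\cite{GYZ}, labels equal to $1$ are removed by the string equation.

\begin{Lemma}\label{lm:corr}
The numbers $\sC(a)$ are bounded by an absolute constant. If $h\ge1$ and exactly $p$ labels equal $1$, then $\sC(a)=1/\pi+O((1+p^2)/h)$.
\end{Lemma}

\begin{proof}
The dilaton equation reads $\sC(3,a)=\sC(a)$. So for $p=0$ there are finitely many values in each genus, and the theorem above applies to all $h\ge1$. For $p\ge1$, delete all labels $3$. Unless we reach $\sC(1,1,1)=\frac13$, the string equation gives
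\[
\sC(1,a_2,\dots,a_n)=\sum_{i:\,a_i\ge5}\frac{a_i}{3X-3}\,\sC(a_2,\dots,a_i-2,\dots,a_n).
\]
Each term has genus $h$ and exactly $p-1$ labels $1$. The coefficients add up to $(3X-p)/(3X-3)$. This number is at most $5/3$, is at most $1$ for $p\ge3$, and is $1+O(p/h)$ for $h\ge1$. Induction on $p$ gives boundedness, and the estimate for $p^2\le h$. For $p^2>h$ the estimate follows from boundedness.
\end{proof}

Consequently
\begin{equation}\label{eq:vbar}
\bar v_{h,n}:=\frac1{n!}\sum_av(a)\le C\,\frac{(X-1)!}{n!}\binom{3X}n,
\qquad \bar v_{0,3}=\bar v_{0,4}=\frac1{72}.
\end{equation}

\subsection{Multi-variate harmonic sums}
Define $H(s,r)$ by
\begin{equation}\label{eq:H}
\sum_{s,r}H(s,r)z^st^r=\exp\Big(\frac t2\sum_{j\ge1}\zeta(2j)\frac{z^j}j\Big).
\end{equation}
By Lemma~\ref{lm:edge}(a), it is the sum of $\frac1{2^rr!}\prod\omega$ over all labellings of $r$ loops with total label $2s$. The law $q_g(k)$ is proportional to $H(3N/2,k)$. By~\cite[Theorem 3.7]{DGZZ2},
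\begin{equation}\label{eq:Hsum}
\sum_rH(s,r)t^r=\frac{(2s)^{t/2}}{s\,\Gamma(t/2)}\big(1+O(1/s)\big)
\end{equation}
uniformly on compact subsets of $\operatorname{Re}t>-2$. We put
\begin{equation}\label{eq:S}
S(k)=\frac{(N-1)!}{4\pi}H(3N/2,k),\qquad \Omega=\frac{(N-1)!}{2\pi\sqrt{3\pi N}},
\end{equation}
so that $S(k)=\Omega\,q_g(k)(1+O(1/g))$. Let $H^*(r)=\max_{s\le3N/2}H(s,r)$.

\begin{Lemma}\label{lm:H}
\emph{(a)} For large $s$, $1\le r\le s^{2/3}$, $0\le i\le s$ and $0\le j\le r$,
\[
H(s-i,r-j)\le2(1+i)\big(C(1+r/\log s)\big)^jH(s,r).
\]
\emph{(b)} We have $H^*(r)\le L^r/r!$. If $r=O(k_*)$ and $s\le3N/2$, then
\[
\log H(s,r)\le r\log\frac{eL}{4r}+o(k_*),
\]
with equality when $s\ge N$ and $r\ge1$.
\end{Lemma}

\begin{proof}
For $r\ge1$, symmetry gives
\begin{equation}\label{eq:mark}
sH(s,r)=\frac1{2^r(r-1)!}\sum_{j_1+\dots+j_r=s}\zeta(2j_1)\prod_{i\ge2}\frac{\zeta(2j_i)}{j_i}.
\end{equation}
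Since $1\le\zeta(2j_1)\le2$, we get $(s-i)H(s-i,r)\le2sH(s,r)$. Hence $H(s-i,r)\le2(1+i)H(s,r)$. Also $H(s-i,0)\le2(1+i)H(s,1)$. The terms with $j_1\ge s/2r$ carry at least half of \eqref{eq:mark}. Splitting $j_1$ into two parts in these terms yields
\[
H(s,r+1)\ge\frac{\log(s/2r)}{8r}H(s,r).
\]
These inequalities imply (a).

For $0<z\le1$ we have $H(s,r)\le z^{-s}\big(\frac12\sum_{j\le s}\zeta(2j)z^j/j\big)^r/r!$. The choices $z=1$ and $z=1-N^{-1/2}$ give the upper bounds in (b). For the lower bound, keep the terms of \eqref{eq:mark} with $j_2,\dots,j_r\le s/r$ and use $\log(s/r)\ge(\frac12-o(1))L$.
\end{proof}

\begin{Lemma}\label{lm:root}
Consider a vertex of size $X$ with $r$ loops and $\ell$ further half-edges, whose labels are fixed and add up to $3X-2s$. The sum of $\frac1{2^rr!}\,v\prod\omega$ over the labels of the loops is at most $C(X-1)!\,H(s,r)$. If $X$ is large, $s\ge X/2$, $\ell\le X/2$ and $1\le r\le s^{2/3}$, this sum equals
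\[
\frac{(X-1)!}{4\pi}H(s,r)\left(1+O\Big(\frac{(1+r/\log s)^2+\ell^2}X\Big)\right).
\]
\end{Lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{lm:corr}. For the second claim, choose the labels of the loops with probability proportional to $\prod\omega$, and let $p'$ be the number of them equal to $1$. By Lemmas~\ref{lm:edge}(b) and~\ref{lm:H}(a),
\[
\E p'=\sum_b\omega(1,b)\frac{H(s-\frac{1+b}2,r-1)}{H(s,r)}=O(1+r/\log s).
\]
Marking two distinct loops gives $\E p'^2=O((1+r/\log s)^2)$ in the same way. Now apply Lemma~\ref{lm:corr} with $p\le p'+\ell$ and $h\ge X/5$.
\end{proof}

\subsection{Three elementary lemmas}
The first lemma is a standard property of the configuration model; compare~\cite{Wor}.

\begin{Lemma}\label{lm:conn}
A uniform pairing of the half-edges of $V$ vertices, all of valence at least $3$, gives a connected graph with probability $1-O(1/V)$.
\end{Lemma}

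\begin{proof}
Let $2j$ be the number of half-edges. A set of $i$ vertices with $2d$ half-edges is paired within itself with probability $\binom jd/\binom{2j}{2d}\le\binom jd^{-1}$. We have $\binom jd\ge\binom Vi\binom{j-V}{d-i}$, where $d-i\ge i/2$ and $(j-V)-(d-i)\ge(V-i)/2$. So the graph is disconnected with probability at most
\[
\sum_{0<i<V}\binom{\lceil i/2\rceil+\lceil(V-i)/2\rceil}{\lceil i/2\rceil}^{-1}=O(1/V).\qedhere
\]
\end{proof}

\begin{Lemma}\label{lm:poisson}
For every finite set $I$ there is $c_I>0$ with the following property. Let $Q\to\infty$. Let $\Psi$ be a $C^2$ function on the simplex $\{f\in\mathbb R_{\ge0}^I:\sum f_i\le Q\}$ whose second derivatives are bounded by $c_I/Q$. Suppose that $\lambda_i>0$, that $f_i^*=\lambda_i\exp\partial_i\Psi(f^*)$ for all $i$, and that $\sum f_i^*=o(Q)$. Then, summing over the integer points of the simplex,
\[
\sum_fe^{\Psi(f)}\prod_i\frac{\lambda_i^{f_i}}{f_i!}\sim
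\exp\Big(\Psi(f^*)+\sum_if_i^*\big(1-\partial_i\Psi(f^*)\big)\Big).
\]
Asymptotically, the sum is carried by the points with $\sum f_i=o(Q)$.
\end{Lemma}

\begin{proof}
The ratio of the two sides is $\E(e^{R(f)};\sum f_i\le Q)$, where the $f_i$ are independent Poisson variables with means $f_i^*$, and $R$ is the first-order Taylor remainder of $\Psi$ at $f^*$. We have $|R|\le c_I|I|\sum(f_i-f_i^*)^2/Q$, which tends to $0$ in probability. Moreover $\Prob(|f_i-f_i^*|\ge y)\le2e^{-y^2/4Q}$ for $y\le Q$. So for small $c_I$ the integrand is bounded in mean square, and both claims follow.
\end{proof}

\begin{Lemma}\label{lm:phi}
We have $\varphi_\rho(\sigma,\theta)\le\rho\theta\log(\sigma/\sigma_\rho)$, with equality at $\theta=\theta_\rho$. For $\sigma>\sigma_\rho$ the only maximizer of $\varphi_\rho(\sigma,\cdot)$ is $\theta_\rho(\sigma)$, and it decreases to $\theta_\rho$ as $\sigma$ decreases to $\sigma_\rho$.
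\end{Lemma}

\begin{proof}
The derivative of $\varphi_\rho/\theta$ is $\big((1+\rho)\theta+\log(1-\theta)\big)/\theta^2$. So $\varphi_\rho/\theta$ is maximal at $\theta_\rho$, where it equals $\rho\log(\sigma/\sigma_\rho)$. The rest follows from $\partial_\theta\varphi_\rho=\rho\log\big(\sigma\theta(1-\theta)^{1/\rho}\big)$ and the unimodality of $\theta(1-\theta)^{1/\rho}$.
\end{proof}

\section{Estimates on the exponential scale}\label{s:exp}

\subsection{Upper bound}

\begin{Lemma}\label{lm:F}
There is $\varepsilon_0>0$ such that, for all $\hbar,\xi>0$ with $\hbar\xi\le\varepsilon_0$,
\[
F(\hbar,\xi):=\sum_{(h,n):\ \hbar X\le5/2}\bar v_{h,n}\hbar^X\xi^n\le\frac{\hbar\xi^3}{72}+C(\hbar^2\xi^4+1).
\]
\end{Lemma}

\begin{proof}
We use \eqref{eq:vbar}. For $h=0$ we have $n=X+2$, and the term is at most $C\xi^2(8\hbar\xi)^X$. The terms with $X\ge2$ therefore add up to $O(\hbar^2\xi^4)$.

For $h\ge1$ we have $n\le X$. Put $\eta=5/(2e)<1$. Then $(X-n)!\,\hbar^{X-n}\le CX\eta^{X-n}$, so the term is at most $C\binom Xn\binom{3X}n\eta^{X-n}(\hbar\xi)^n$. The sum over $n$ is at most $C\eta^X\big(1+\sqrt{\varepsilon_0/\eta}\big)^{4X}$, which is summable in $X$ for small $\varepsilon_0$.
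\end{proof}

In each graph choose a vertex of maximal dimension and call it the \emph{root}. Let $X$ be its size, $r$ the number of its loops, and $\ell$ the number of its other half-edges. Put $j=k-r$. Let $Y=N-X$ and $\Delta$ be the total size and the total dimension of the other vertices. By \eqref{eq:XD},
\begin{equation}\label{eq:X0}
X=X_0-\frac{2\Delta-\ell}3,\qquad\text{where }X_0=N-\frac{2j}3=\frac{2(m+r)}3.
\end{equation}
Let $W(k;j,\ell,\Delta)$ be the corresponding part of $W(k)$. Put
\[
\cA(j)=\Big(\frac{X_0}e\Big)^{X_0}\Big(\frac{\zeta_2^3\,j}{288\,e}\Big)^{j/3},\qquad
\cE=gk^{1/3}m^{-2/3}.
\]

\begin{Proposition}\label{pr:upper}
For $m\ge m_*$,
\[
W(k;j,\ell,\Delta)\le H^*(k-j)\,\cA(j)\,e^{-c(\ell+\Delta)+C\cE}.
\]
\end{Proposition}

\begin{proof}
For $j=0$ this follows from Lemma~\ref{lm:root}. For $j\ge1$ put $x=2j/3$ and $\hbar=3/X_0$, and define $\xi$ by $\hbar\xi^3=72x$. Then $\hbar\xi\le C(k/m^2)^{1/3}=o(1)$, and both $\xi$ and $\hbar^2\xi^4$ are $O(\cE)$.

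A vertex other than the root has dimension at most $m/2$, hence size at most $m/2+1\le5/(2\hbar)$. These vertices have $2j-\ell$ half-edges altogether. By Lemma~\ref{lm:F}, the total weight of their lists is at most
\[
\hbar^{-Y}\xi^{\ell-2j}e^{F(\hbar,\xi)}\le\hbar^{-Y}\xi^{\ell-2j}e^{x+C\cE}.
\]
The number of ways to select the $\ell$ half-edges joined to the root and to pair the others is
\[
\binom{2j-\ell}\ell(2j-2\ell-1)!!\le(2j-1)!!\,\frac{(2e)^\ell}{\ell!},
\]
since $j!/(j-\ell)!\ge(j/e)^\ell$. An edge away from the root has weight at most $\zeta_2$. An edge to the root has weight at most $4\zeta_2$ after summation over its label at the root. With Lemma~\ref{lm:root} we obtain
\begin{equation}\label{eq:raw}
W(k;j,\ell,\Delta)\le H^*(r)\,(X-1)!\,\hbar^{X-N}(2j-1)!!\,\zeta_2^j\,\xi^{-2j}\,\frac{(C\xi)^\ell}{\ell!}\,e^{x+C\cE}.
\end{equation}

Now $(X-1)!\,\hbar^X\le Ce^{\chi(X)}$, where $\chi(y)=y\log\frac{3y}{eX_0}$, and $X\le m+1\le2X_0$. For $y\le X_0$ we have $\chi(y)\le\chi(X_0)-(X_0-y)\log(3/e)$. For $X_0\le y\le2X_0$ we have $\chi(y)\le\chi(X_0)+(y-X_0)\log6$. By \eqref{eq:X0}, in both cases
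\[
(X-1)!\,\hbar^{X-N}\le C(X_0/e)^{X_0}\hbar^{-x}e^{-c\Delta+C\ell}.
\]
Insert this into \eqref{eq:raw}. It remains to use $\hbar^{-x}\xi^{-2j}=(48j)^{-2j/3}$, the bound $(2j-1)!!\le C(2j/e)^j$, and $(C\xi)^\ell/\ell!\le e^{-\ell+eC\xi}$.
\end{proof}

\subsection{Lower bound}

\begin{Proposition}\label{pr:lower}
Let $k=r+j$ and $f\ge0$, where $j-2f\ge L$ is a multiple of $3$. Put $x=\frac23(j-2f)-1$ and $X=N-x-2f$. If $X\ge L$ and $1\le r=o(\sqrt X\log X)$, then
\[
W(k)\ge c\,(X-1)!\,H\Big(\frac{3X-3}2,r\Big)\,\frac{(2j-1)!!\,\zeta_2^j}{72^x\,x!}\cdot\frac{(\nu_3/72)^f}{f!}.
\]
In particular, for $f=0$ we get $W(k)\ge N^{-C}H(3N/2-j,r)\,\cA(j)$.
\end{Proposition}

\begin{proof}
Take $x$ pairs of pants, $f$ four-holed spheres, and a vertex of size $X$ with $r$ loops and three free half-edges labelled $1$. There are $2j$ free half-edges in all. By Lemma~\ref{lm:conn}, almost all their pairings give a connected graph. Only a fraction $O(1/j)$ of them create a further loop at the large vertex. Apply Lemma~\ref{lm:root} and the inequality $\omega(a,b)\ge\zeta_2\nu_a\nu_b$.
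\end{proof}

\subsection{Consequences}

\begin{Corollary}\label{cor:first}
Uniformly for $k=O(k_*)$,
\begin{align*}
W(k;j,\ell,\Delta)&\le S(k)\exp\big(k\varphi_{1/3}(\sigma^-,j/k)-c(\ell+\Delta)+o(k_*)\big),\\
W(k)&=S(k)\exp\big(k\Phi_{1/3}(\sigma^-)+o(k_*)\big).
\end{align*}
\end{Corollary}

\begin{proof}
Here $\cE=o(k_*)$. By Lemma~\ref{lm:H}(b), $\log(S(k)/\Omega)=k\log\frac{eL}{4k}+o(k_*)$. For $j=\theta k$ and $r=k-j$ we have
\begin{align*}
r\log\frac{eL}{4r}&=k\log\frac{eL}{4k}+kJ(\theta)+j\log\frac{4k}L,\\
\log\frac{\cA(j)}\Omega&=\frac j3\log\frac{\zeta_2^3\,j}{288\,eN^2}+o(k_*).
\end{align*}
The sum of the right-hand sides is $k\log\frac{eL}{4k}+k\varphi_{1/3}(\sigma^-,\theta)+o(k_*)$. So Proposition~\ref{pr:upper} gives the first estimate. There are $O(N^3)$ triples $(j,\ell,\Delta)$, which gives the upper bound for $W(k)$.

If $\sigma^-\le\sigma_{1/3}$, the lower bound comes from the graph with one vertex, by Lemma~\ref{lm:root}. Otherwise use Proposition~\ref{pr:lower} with $f=0$ and $j=\theta_{1/3}(\sigma^-)k+O(1)$.
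\end{proof}

\begin{Corollary}\label{cor:middle}
Let $k\ge k_*$, $m\ge m_*$ and $\cE'=\cE+g^{2/3}k^{-1/3}L$. Then
\[
W(k;k-r,\ell,\Delta)\le\cA(k)\,e^{-c(r+\ell+\Delta)+C\cE'},\qquad W(k)\ge N^{-C}\cA(k).
\]
Moreover, with $\alpha=k/(3g-3)$,
\begin{equation}\label{eq:Ak}
\log\frac{\cA(k)}\Omega=\alpha\log\varpi_g+\frac k3\log\alpha+\frac{2m}3\log(1-\alpha)+O(L).
\end{equation}
\end{Corollary}

\begin{proof}
We have $\cA(k-r)\le\cA(k)(CN^2/k)^{r/3}$. Hence
\[
H^*(r)\cA(k-r)\le\cA(k)(C\cE')^r/r!\le\cA(k)e^{-r+eC\cE'},
\]
and Proposition~\ref{pr:upper} gives the upper bound. For the lower bound use Proposition~\ref{pr:lower} with $f=0$ and $r\in\{1,2,3\}$; then $H(s,r)\ge c/s$ by \eqref{eq:mark}. Formula \eqref{eq:Ak} follows from Stirling's formula and $X_0=(1-\alpha)N$.
\end{proof}

\section{Multicurves with few components}\label{s:few}

Fix $\kappa\ge\kappa_-$, assume $k\le\kappa k_*$, and put $\tau=1+k/L=o(\sqrt N)$. Let $\delta>0$ be small in terms of $\kappa$, and let $W_\delta(k)$ be the weight of the graphs with $Y\le\delta k_*$. If $Y>\delta k_*$, then $j+\Delta>\delta k_*$ by \eqref{eq:X0}. So Corollary~\ref{cor:first} and Lemma~\ref{lm:phi} give
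\begin{equation}\label{eq:trunc}
W(k)-W_\delta(k)\le e^{-ck_*}S(k)\qquad\text{for }k\le(\kappa_--\varepsilon)k_*.
\end{equation}

\subsection{Reduction to forests}
A \emph{branch} is a connected component of the graph with the root removed, together with the edges joining it to the root. For a labelled branch $\beta$, let $w(\beta)$ be its weight, $Y(\beta)$ its size, $E(\beta)$ its number of edges, and $B(\beta)$ the sum of its labels at the root. For a multiset $\cF$ of branches with multiplicities $f_\beta$, extend $Y,E,B$ additively and put $w(\cF)=\prod w(\beta)^{f_\beta}/f_\beta!$.

A branch with $V$ vertices has $E\le\sum n-(V-1)\le Y+V+1\le2Y+1$. Equality holds exactly for trees of pairs of pants. We call all other branches \emph{exceptional}. A multiset without exceptional branches is a \emph{forest}.

\begin{Lemma}\label{lm:branch}
The sum of $w(\cF)(3/2)^{B(\cF)}$ over all multisets of size $y\ge1$ with $E$ edges is at most $C^y\,y^{\,y-E/3-(2E-3y)_+/3}$.
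\end{Lemma}

\begin{proof}
Suppose that $\ell$ of the edges go to the root. Then the vertices have $2E-\ell\le3y$ half-edges, and there are at most $C^yy^{E-\ell}$ ways to form the edges. By Lemma~\ref{lm:edge}, the edge weights, summed over the labels at the root with the factor $(3/2)^B$, contribute at most $C^y$. Lemma~\ref{lm:F} with $\hbar=1/y$ and $\xi=\varepsilon_0y^{2/3}$ bounds the weight of the lists of vertices by $C^yy^{y-2(2E-\ell)/3}$. The product is $C^yy^{y-E/3-\ell/3}$, and $\ell\ge(2E-3y)_+$.
\end{proof}

The logarithm of this bound is linear in $E$ on each side of $3y/2$. Evaluating it at $E=0$, $3y/2$ and $2y$, we get, for any constant $C_1$ and sufficiently small $\delta$,
\begin{multline}\label{eq:exc}
\sum_{\substack{\beta\text{ exceptional}\\ Y(\beta)\le\delta k_*}}w(\beta)\Big(\frac32\Big)^{B(\beta)}\Big(\frac{C_1}N\Big)^{Y(\beta)}\tau^{E(\beta)}\\
\le\sum_{1\le y\le\delta k_*}C^y\left(\Big(\frac yN\Big)^y+\Big(\frac{\tau^3y}{N^2}\Big)^{y/2}+\Big(\frac{\tau^2}N\Big)^y\right)=O\Big(\frac{\tau^2}N\Big).
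\end{multline}
We used that $\tau^3k_*=O(N^2)$. The same sum over trees of pairs of pants is at most $\sum_y\tau(C\tau^2/N)^y=O(\tau^3/N)$.

By Lemmas~\ref{lm:H}(b), \ref{lm:root} and~\ref{lm:branch}, the graphs with $Y\le\delta k_*$ and $B>N/2$ have weight at most $N!\,(2/3)^{N/2}e^{o(N)}\le e^{-cN}S(k)$. We discard them, and call $\cF$ \emph{admissible} if $Y\le\delta k_*$ and $B\le N/2$. For such $\cF$ put
\[
\Lambda(\cF)=w(\cF)\frac{(N-Y-1)!}{4\pi}H\Big(\frac{3N-3Y-B}2,\,k-E\Big).
\]
The first argument of $H$ is at least $N$, and $\Lambda(\varnothing)=S(k)$. By Lemma~\ref{lm:root}, the graphs whose multiset of branches is $\cF$ have weight
\begin{equation}\label{eq:true}
\Lambda(\cF)\Big(1+O\big(\min\{1,(\tau^2+Y^2)/N\}\big)\Big).
\end{equation}
If $\cF\cup\cG$ is admissible, Lemma~\ref{lm:H}(a) gives
\[
\Lambda(\cF\cup\cG)\le\Lambda(\cF)\,w(\cG)\,(3/2)^{B(\cG)}(C_1/N)^{Y(\cG)}\tau^{E(\cG)}
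\]
with an absolute constant $C_1$. Summing the factor on the right over multisets $\cG$ gives at most the exponential of the corresponding sum over branches.

Let $U(k)$ be the sum of $\Lambda$ over admissible forests. Take for $\cG$ the exceptional part of a multiset. By \eqref{eq:exc}, the graphs with an exceptional branch contribute $O(\tau^2/N)\,U(k)$ to $W_\delta(k)$. Taking $\cF=\varnothing$ instead gives
\begin{equation}\label{eq:small}
|W_\delta(k)-S(k)|+|U(k)-S(k)|\le C\big(e^{C\tau^3/N}-1\big)S(k).
\end{equation}

\subsection{Contribution of forests}
There are $(2y-1)!!$ trivalent trees with $y+2$ numbered leaves. Since $v(1,1,1)=1/12$ and $\sum_b\omega(1,b)=2$, the sum over trees of pairs of pants is
\begin{equation}\label{eq:T}
\sum_\beta w(\beta)\frac{t^{E(\beta)}}{N^{Y(\beta)}}
=\sum_{y\ge1}\frac{(2y-1)!!}{(y+2)!}\cdot\frac{\zeta_2^{y-1}2^{y+2}t^{2y+1}}{(12N)^y}=T(t).
\end{equation}
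With $\psi=\Gamma'/\Gamma$, the equation $tM_g'(t)=kM_g(t)$ reads
\begin{equation}\label{eq:saddle}
1+\tfrac t2\big(\log3N-\psi(1+\tfrac t2)\big)+tT'(t)=k.
\end{equation}
On $(0,\sqrt g)$ the derivative of the left-hand side lies between $cL$ and $CL$. So for $L\le k\le\kappa k_*$ there is a unique solution, and it is of order $k/L$.

\begin{Proposition}\label{pr:forest}
Let $L\le k\le\kappa k_*$, and let $t$ solve \eqref{eq:saddle}. Then
\[
W_\delta(k)\sim U(k)\sim\frac{\Omega\,M_g(t)}{t^k\sqrt{2\pi k}},\qquad \frac{S(k)}{U(k)}=e^{-T(t)}+o(1),
\]
and $W_\delta(k)$ is asymptotically carried by forests with $Y=O(t+L)$. Moreover, uniformly for $1\le t\le4g^{1/3}$,
\begin{equation}\label{eq:Usum}
\sum_{k\le k_*}U(k)t^k\sim\Omega\,M_g^-(t).
\end{equation}
\end{Proposition}

\begin{proof}
First let $t$ be arbitrary with $c\le t=O(k_*/L)$. Take a random forest in which the multiplicities are independent Poisson variables with means $w(\beta)N^{-Y(\beta)}t^{E(\beta)}$. Independently, take Poisson variables $n_j$, $j\ge1$, with means $t(\zeta(2j)-1)/2j$. The two families of means add up to $T(t)$ and $\frac t2\log2$ respectively. Put
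\[
Z=\frac{3Y+B}2+\sum_jjn_j,\qquad E'=E+\sum_jn_j.
\]
Since $t^2=o(N)$, Lemma~\ref{lm:branch} and \eqref{eq:T} give
\begin{equation}\label{eq:moments}
\E e^{Z/2}\le e^{Ct},\qquad\E E'=tT'(t)+\tfrac t2\log2,\qquad\operatorname{Var}E'=O(t).
\end{equation}

Let $\Pi_s(t)=[z^s](1-z)^{-t/2}=\prod_{i=0}^{s-1}\frac{i+t/2}{i+1}$, with $\Pi_s=0$ for $s<0$. The term of degree $r$ of the polynomial $\Pi_s(t)$ equals $\Pi_s(t)\Prob(\mathsf K_s=r)$. Here $\mathsf K_s$ is a sum of independent Bernoulli variables with parameters $t/(t+2i)$, $0\le i<s$. Extract the factor $(1-z)^{-t/2}$ from \eqref{eq:H} and put $s_0=3N/2$. We obtain the exact identity
\begin{equation}\label{eq:identity}
U(k)t^k=\Omega M_g(t)\,\E\big(\varrho\cdot\Prob(\mathsf K_{s_0-Z}=k-E'\mid Z,E')\big),
\end{equation}
where
\[
\varrho=\mathbf 1_{\text{admissible}}\,\frac{N^Y(N-Y-1)!}{(N-1)!}\cdot\frac{\Gamma(t/2)\,\Pi_{s_0-Z}(t)}{s_0^{t/2-1}}.
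\]

Let $Z_0=C_2(t+L)=o(\sqrt N)$. On the event $Z\le Z_0$ the forest is admissible, and $\varrho=1+o(1)$ by Stirling's formula. In all cases $\varrho\le CNe^{Z/4}$, because $s\Pi_s(t)$ increases with $s$ and admissible forests have $Y=o(N)$. By \eqref{eq:moments}, for large $C_2$,
\[
\E(1+\varrho;\,Z>Z_0)=O(1/N).
\]

Now let $t$ solve \eqref{eq:saddle}. For $Z\le Z_0$, the mean of $\mathsf K_{s_0-Z}$ is
\[
\tfrac t2\big(\log s_0-\psi(t/2)\big)+o(1)=k-\E E'+o(1).
\]
Its variance differs from its mean by $O(t)$, so it is asymptotic to $k$. A sum $\mathsf K$ of independent Bernoulli variables with variance $V$ satisfies the local limit theorem (see~\cite{Pit})
\[
\sup_i\Big|\sqrt{2\pi V}\,\Prob(\mathsf K=i)-e^{-(i-\E\mathsf K)^2/2V}\Big|\le C/\sqrt V.
\]
Since $\operatorname{Var}E'=o(k)$, the integrand in \eqref{eq:identity}, multiplied by $\sqrt{2\pi k}$, converges to $1$ in mean. This gives the equivalent of $U(k)$ and shows that it is carried by $Y\le Z_0$. It also gives $S(k)/U(k)$, because the forest is empty with probability $e^{-T(t)}$. The relation $W_\delta(k)\sim U(k)$ then follows from \eqref{eq:true}.

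Finally, let $1\le t\le4g^{1/3}$ and sum \eqref{eq:identity} over $k\le k_*$. The mean of $\mathsf K_{s_0}+E'$ is $O(tL)=o(k_*)$, so by Markov's inequality the sum is asymptotic to $\Omega M_g(t)$. In this range $T(t)=t^3/18g+o(1)$, which proves \eqref{eq:Usum}.
\end{proof}

\section{Multicurves close to pants decompositions}\label{s:top}

Fix $\kappa\ge\kappa_+$ and assume $m\le\kappa m_*$. Put
\[
P(k)=\frac{(2k-1)!!\,\zeta_2^k}{72^N\,N!},\qquad\mu=(72N)^2\,\bar v_{0,4}\,\nu_3=\frac{6\pi^2}5N^2.
\]
By Stirling's formula, $P(3g-3)\sim\Omega\varpi_g$ and
\begin{equation}\label{eq:P}
P(k)\mu^m\sim\Omega\,\varpi_g\Big(\frac{12N}5\Big)^m\exp\Big(-\frac{3N}2J\Big(\frac{2m}{3N}\Big)\Big).
\end{equation}

Let $\delta>0$ be small in terms of $\kappa$, and call a vertex \emph{large} if $D>\delta m_*$. For $D\ge1$, it follows from \eqref{eq:vbar} and $3h-3\le D$ that
\begin{equation}\label{eq:vD}
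\begin{gathered}
\bar v_{h,n}\le C^DD^{(2h-3)_+},\\
N^{-h}D^{(2h-3)_+}\le N^{-1}(1+D^2/N)^{D/3}\quad\text{if }h\ge1.
\end{gathered}
\end{equation}
Given a constant $C$, put $\epsilon_D=C\frac{m_*}N\big(1+\min(D,\delta m_*)^2/N\big)^{1/3}$. Then $\epsilon_D=O(N^{-1/5})$ for $D\le\sqrt N$, and $\epsilon_D\le\frac12$ for all $D$ if $\delta$ is small. So for fixed $d\ge1$,
\begin{equation}\label{eq:eps}
\sum_{D\ge d}\epsilon_D^D=O(N^{-d/5}).
\end{equation}

\subsection{Contribution of large vertices}

\begin{Proposition}\label{pr:large}
Consider the graphs whose large vertices have dimensions $D_1,\dots,D_p$ and total valence $n$. Write $\sum D_i=\theta m$. The weight of these graphs is at most
\[
P(k)\frac{\mu^m}{m!}\exp\Big(m\varphi_{2/3}(\sigma^+,\theta)-\frac23\sum_iD_i\log\frac{\theta m}{D_i}-n+o(m_*)\Big).
\]
If $m\ge\varepsilon m_*$, then $W(k)=P(k)\frac{\mu^m}{m!}\exp\big(m\Phi_{2/3}(\sigma^+)+o(m)\big)$.
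\end{Proposition}

\begin{proof}
At most $m$ half-edges have a label different from $1$; call them \emph{heavy}. By Lemma~\ref{lm:edge}, the product of the edge weights is at most $\zeta_2^k$, times $\nu_3$ for each heavy half-edge, times $\nu_3^{-2}$ for each edge with two heavy ends. In a uniform pairing, the $i$-th binomial moment of the number of such edges is at most $(Cm^2/N)^i/i!$. So the average of the last factor is $e^{O(m^2/N)}=e^{o(m_*)}$.

If the vertices other than pairs of pants have total size $\bar X$, then the pairs of pants contribute
\[
\frac{72^{\bar X-N}}{(N-\bar X)!}\le\frac{(72N)^{\bar X}}{72^NN!}.
\]
After extracting the factor $P(k)e^{o(m_*)}$, it therefore remains to sum over multisets of the other vertices, of total dimension $m$. A four-holed sphere now has weight $\mu$, and any other vertex has weight at most $(72N)^X\bar v_{h,n}$. For a one-holed torus this is $O(N)$.

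The vertices which are not large have total dimension $f=(1-\theta)m$. Evaluate their generating series at $z=f/\mu$, with $z$ marking the dimension. Vertices of dimension $1$ contribute $f+O(1)$ to its logarithm. By $X=D+1-h$, \eqref{eq:vD} and \eqref{eq:eps}, the others contribute at most $N\sum_{D\ge2}\epsilon_D^D=O(N^{3/5})$. So the coefficient of $z^f$ is at most $(e\mu/f)^fe^{o(m_*)}$.

For a large vertex use $X=2D/3+n/3$ in \eqref{eq:vbar}. Summing over the types of dimension $D$ gives
\[
\sum e^n(72N)^X\bar v_{h,n}\le N^C\Big(\frac{48ND}e\Big)^{2D/3}\sum_n\frac{(CN^{1/3}D^{4/3})^n}{n!^2}.
\]
The last sum is $\exp O(N^{1/6}D^{2/3})=e^{o(m_*)}$. The first claim now follows from
\[
f\log\frac{e\mu}f+\frac{2\theta m}3\log\frac{48N\theta m}e=m\log\frac{e\mu}m+m\varphi_{2/3}(\sigma^+,\theta)+o(m_*).
\]

Since $p\le\kappa/\delta$, there are polynomially many choices of the $D_i$ and $n$. This gives the upper bound for $W(k)$. For the lower bound fix $\theta\in(0,1)$, and apply Proposition~\ref{pr:lower} with $r=1$ and $f=(1-\theta)m+O(1)$. Then $X=2\theta m/3+O(1)$ and $N!/x!=N^{X+2f}e^{o(m)}$, so we get the same exponent.
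\end{proof}

\subsection{Cluster expansion}\label{ss:clusters}

\begin{Proposition}\label{pr:cluster}
There is a function $G(u)=\frac29u^2-\frac1{162}u^3+\cdots$, analytic at $0$ and with rational Taylor coefficients, such that the connected graphs without large vertices have weight
\[
(1+o(1))\,P(k)\frac{\mu^m}{m!}\,e^{NG(m/N)}.
\]
Asymptotically, this weight is carried by graphs whose vertices are all spheres with at most eight holes.
\end{Proposition}

\begin{proof}
\emph{Step 1: an exact formula.} For the moment allow disconnected graphs. Using Lemma~\ref{lm:edge}(c), declare each edge either \emph{ordinary}, of weight $\zeta_2\nu_a\nu_b$, or \emph{special}, of weight $\zeta_2\omega'(a,b)$. Cut the ordinary edges and call the connected components \emph{clusters}. A pair of pants has all labels equal to $1$, so it is a cluster on its own.

The weight $w(\cl)$ of a labelled cluster is the product of $v$ over its vertices, of $\omega'$ over its edges and of $\nu_a$ over its free half-edges, divided by $|\Aut\cl|$. Suppose that $\cl$ has size $X$, dimension $D$, $V$ vertices and $r$ edges. Both ends of each edge are heavy, so $2r\le D$. Its genus $h(\cl)$ is the sum of the genera of its vertices and of $\beta=r-V+1$. By \eqref{eq:XD},
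\begin{equation}\label{eq:cl}
X-r=D+1-h(\cl).
\end{equation}

Call a cluster \emph{proper} if it is neither a pair of pants nor a single four-holed sphere. For a proper cluster put
\[
\lambda_\cl=w(\cl)(72N)^X(2k)^{-r}(m/\mu)^D.
\]
Let the proper clusters occur with multiplicities $f_\cl$, with total dimension $D'\le m$, total size $X'$, and $R$ edges. Then there are $m-D'$ single four-holed spheres and $N-\bar X$ pairs of pants, where $\bar X=2(m-D')+X'\le2m$. The free half-edges have $(2k-2R-1)!!$ pairings. Hence the total weight is
\begin{equation}\label{eq:cluster}
P(k)\frac{\mu^m}{m!}\sum_fe^{\Psi(f)}\prod_\cl\frac{\lambda_\cl^{f_\cl}}{f_\cl!},
\end{equation}
where
\[
e^{\Psi(f)}=\frac{m!}{(m-D')!\,m^{D'}}\cdot\frac{N!}{(N-\bar X)!\,N^{\bar X}}\cdot\frac{(2k)^R(2k-2R-1)!!}{(2k-1)!!}.
\]
Since $m=o(N)$, adding a proper cluster of dimension $D$ multiplies $e^\Psi$ by at most $2^D$.

\emph{Step 2: reduction to finitely many clusters.} There are at most $C^D$ lists of vertex types of positive dimensions adding up to $D$. Such a list has at most $4D$ half-edges. The number of ways to form $r$ edges, divided by $V!$, is at most $C^Dr!/V!\le C^DD^\beta$. By \eqref{eq:vD} and \eqref{eq:cl}, a given list and a given $r$ contribute to $\sum2^D\lambda_\cl$ at most
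\[
N\Big(\frac{Cm}N\Big)^D\Big(\frac DN\Big)^\beta\prod_{\text{vertices }i}N^{-h_i}D_i^{(2h_i-3)_+}.
\]
So the clusters of dimension $D$ contribute at most $N\epsilon_D^D$, and those of positive genus at most $\epsilon_D^D$. By \eqref{eq:eps}, the sum of $2^D\lambda_\cl$ over clusters with $h(\cl)\ge1$ or $D\ge6$ is $O(N^{-1/5})$. Omitting these clusters changes \eqref{eq:cluster} by a factor $1+o(1)$.

There remains the finite set $I$ of clusters of genus $0$ with $2\le D\le5$. Their vertices are spheres with at most eight holes. Each cluster of genus $0$ has $X+2\ge3$ free half-edges. So Lemma~\ref{lm:conn} shows that disconnected graphs are negligible.

\emph{Step 3: evaluation.} Put $u=m/N$. For $\cl\in I$, \eqref{eq:cl} gives
\[
\lambda_\cl=N\hat w_\cl\,u^D(3-2u)^{-r},\qquad\text{where }\hat w_\cl=72^{r+1}\nu_3^{-D}w(\cl)\in\mathbb Q.
\]
In particular $\sum_I\lambda_\cl=O(m^2/N)$. For bounded $m$ the sum in \eqref{eq:cluster} tends to $1$, so we may assume $m\to\infty$.

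Fix a small $\eta>0$. The terms with $\sum f_\cl>\eta m$ add up to at most
\[
e^{-\eta m}\exp\Big(e\sum_I2^D\lambda_\cl\Big)=e^{-\eta m+o(m)},
\]
which is negligible against the claimed value $e^{O(m^2/N)}$. For the other terms we have $\Psi=\Psi_0+O(D'/m+u)$, where
\[
\Psi_0=mJ(D'/m)+NJ(\bar X/N)-kJ(R/k),
\]
because $J'(\theta)=\log(1-\theta)$. The second derivatives of $\Psi_0$ in $f$ are $O(1/m)$.

Substitute $f^*_\cl=Nu^Dy_\cl$ in the equations $f^*_\cl=\lambda_\cl\exp\partial_\cl\Psi_0(f^*)$. They become
\[
y_\cl=\hat w_\cl(3-2u)^{-r}\Big(1-\frac{D'}m\Big)^D\Big(1-\frac{\bar X}N\Big)^{X-2D}\Big(1-\frac Rk\Big)^{-r},
\]
where
\[
\frac{D'}m=\sum_IDu^{D-1}y_\cl,\quad
\frac{\bar X}N=2u+\sum_I(X-2D)u^Dy_\cl,\quad
\frac Rk=\sum_I\frac{2ru^Dy_\cl}{3-2u}.
\]
At $u=0$ the right-hand side does not depend on $y$. So the system has an analytic solution $y(u)$ with rational Taylor coefficients. Lemma~\ref{lm:poisson} applies with $Q=\eta m$. The resulting exponent has the form $NG(u)$ with $G$ analytic, and this defines $G$. The sum is carried by $D'=o(m)$, so replacing $\Psi$ by $\Psi_0$ costs a factor $1+o(1)$.

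\emph{Step 4: the first coefficients.} Since $\partial_\cl\Psi_0=O(u)$ between $\lambda$ and $f^*$, we have
\[
NG(u)=\sum_I\lambda_\cl+\Psi_0(\lambda)+O(Nu^4).
\]
In genus zero, $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_0=(n-3)!/\prod d_i!$. So the polynomials $\frac1{n!}\sum_av(a)\prod\phi_{a_i}$ at $\phi_1=1$, for $n=4,5,6$, are
\[
\tfrac1{72}\phi_3,\qquad\tfrac1{108}\big(\tfrac58\phi_5+\tfrac32\phi_3^2\big),\qquad
\tfrac1{324}\big(\tfrac78\phi_7+\tfrac{45}8\phi_5\phi_3+\tfrac92\phi_3^3\big).
\]
Also $\nu_5=\frac{10}7\nu_3^2$, $\nu_7=\frac{15}7\nu_3^3$, $\omega'(3,3)=\frac{79}{21}\nu_3^2$ and $\omega'(3,5)=\frac{95}7\nu_3^3$. It follows that the sums of $\hat w_\cl$ over clusters with $(D,r)=(2,0),(2,1),(3,0),(3,1)$ are $\frac{67}{42}$, $\frac{79}{42}$, $\frac{269}{84}$, $\frac{369}{28}$ respectively. Up to $O(u^4)$ we get
\[
\frac1N\sum_I\lambda_\cl=\frac{20}9u^2+\Big(\frac{79}{189}+\frac{319}{42}\Big)u^3,\qquad
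\frac{\Psi_0(\lambda)}N=-2u^2+\Big(\frac{67}{21}-\frac43-\frac{800}{81}\Big)u^3.
\]
The sum of these expressions is $\frac29u^2-\frac1{162}u^3$.
\end{proof}

Define $b_4$ and $b_5$ by
\[
G_1(u):=G(u)-\tfrac32J(2u/3)=\tfrac59u^2+\tfrac{11}{162}u^3+b_4u^4+b_5u^5+O(u^6).
\]
Let $m\le(\kappa_+-\varepsilon)m_*$. By Proposition~\ref{pr:large} and Lemma~\ref{lm:phi}, the graphs with a large vertex have weight at most $e^{-cm_*}P(k)\mu^m/m!$. This is negligible by Proposition~\ref{pr:cluster}. With \eqref{eq:P} we conclude that
\begin{equation}\label{eq:top}
W(k)\sim\Omega\,\varpi_g\frac{(12N/5)^m}{m!}\,e^{NG_1(m/N)}\qquad\text{for }m\le(\kappa_+-\varepsilon)m_*.
\end{equation}

\section{Proofs}\label{s:proofs}

\subsection{From $W(k)$ to $p_g(k)$}
Since $\kappa_\pm>1$, estimate \eqref{eq:trunc} applies for $k\le k_*$, and \eqref{eq:top} applies for $m\le m_*$.

In the remaining range put $n=\min(k,m)$. The error $\cE'$ of Corollary~\ref{cor:middle} is both $O(n)$ and $o(g)$. The second and third terms of \eqref{eq:Ak} add up to at most $-\frac n3\log\frac{3g-3}n$. They therefore dominate the error, both when $n/g$ is small and when it is bounded below. Hence
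\begin{equation}\label{eq:gap}
W(k)\le\Omega\,\varpi_g^{\,k/(3g-3)}e^{-ck_*}\qquad\text{for }k\ge k_*,\ m\ge m_*.
\end{equation}
It follows that
\[
W(k)+S(k)\le\Omega\,g^{-k/4}\qquad\text{for all }k\ge g^{1/3}.
\]
Indeed, $S(k)\le CN\Omega L^k/k!$. For $W(k)$ we use \eqref{eq:trunc} and \eqref{eq:small} when $k\le k_*$, and \eqref{eq:gap} or \eqref{eq:top} otherwise.

Let $t>0$ be bounded. Under the law proportional to $S(k)t^k$, the mean of $2^k$ is $O(g^{t/2})$ by \eqref{eq:Hsum}. So $\tau=1+k/L$ has a bounded third moment under this law. Summing \eqref{eq:trunc} and \eqref{eq:small} over $k\le g^{1/3}$ and adding the tail, we get
\begin{equation}\label{eq:L1}
\sum_k|W(k)-S(k)|\,t^k=O(1/g)\sum_kS(k)t^k.
\end{equation}
For $t=1$ this yields
\begin{equation}\label{eq:norm}
p_g(k)=\frac{W(k)}\Omega\big(1+O(1/g)\big)\qquad\text{for all }k.
\end{equation}
As a check, multiplying $\Omega$ by $4\cdot48^N(2N)!/(3N-1)!$ recovers Aggarwal's formula $\Vol\mathcal Q_g\sim\frac4\pi(8/3)^{4g-4}$.

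\subsection{Remaining proofs}

\begin{proof}[Proof of Theorem~\ref{th:all}]
We use \eqref{eq:norm}. Part (a) follows from \eqref{eq:trunc} and Proposition~\ref{pr:forest}. Part (b) follows from Corollary~\ref{cor:first} and Lemma~\ref{lm:H}(b), and part (c) from Corollary~\ref{cor:middle}. Part (d) follows from Proposition~\ref{pr:large} and \eqref{eq:P}. Part (e) is \eqref{eq:top}, since $m^6/N^5\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
For $k\le g^{1/4}$, estimates \eqref{eq:trunc}, \eqref{eq:true} and \eqref{eq:small} show that there is a single piece with probability tending to $1$. For larger $k$, part (a) follows from \eqref{eq:trunc} and Proposition~\ref{pr:forest}.

The number of pairs of pants lies between $Y-2\Delta$ and $Y=(2j+2\Delta-\ell)/3$. The genus of the root is $(m-\Delta+3-2r-\ell)/3$. In case (b), Corollary~\ref{cor:first} and Lemma~\ref{lm:phi} give $j=\theta_{1/3}(\sigma^-)k+o(k)$ and $\ell+\Delta=o(k)$ with probability tending to $1$. In case (c), Corollary~\ref{cor:middle} gives $r+\ell+\Delta=O(\cE')=o(\min(k,m))$. Both claims follow.

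In case (d), fix any small $\delta$. By Proposition~\ref{pr:large}, with probability tending to $1$ there is exactly one large vertex. Its dimension is $\theta_{2/3}(\sigma^+)m+o(m)$ and its valence is $o(m)$, which determines its genus. Letting $\delta\to0$ gives the claim about the other pieces. Part (e) follows from Proposition~\ref{pr:cluster} and the proof of \eqref{eq:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range}]
The first claim follows from \eqref{eq:trunc}, \eqref{eq:small} and \eqref{eq:norm}.

By Lemma~\ref{lm:root}, the graph with one vertex has weight $O(S(k))$, and weight $(1+o(1))S(k)$ when $k=O(k_*)$. So it suffices to prove that $S(k)/W(k)\to e^{-3x^3/2}$. For $x=0$ this is the first claim. For $0<x<\infty$, equation \eqref{eq:saddle} gives $t\sim3k/L\sim3xg^{1/3}$. Hence $T(t)\to3x^3/2$, and Proposition~\ref{pr:forest} applies.

Let $x=\infty$. If $k\le\kappa k_*$, then $S(k)/W(k)\le S(k)/W_\delta(k)\to0$ by the same proposition. If $k\ge\kappa k_*$, Corollary~\ref{cor:middle} and \eqref{eq:top} give $W(k)\ge\Omega(ck/g^2)^{k/3}$ with an absolute constant $c$. On the other hand $S(k)\le\Omega(CL/k)^k$. So $W(k)/S(k)\ge(c\kappa^4)^{k/3}$, which tends to infinity once $\kappa$ is chosen large.
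\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gf}]
For bounded $t$ use \eqref{eq:L1} and \eqref{eq:Hsum}. Now let $t\ge1$. Then
\begin{equation}\label{eq:floor}
\E(t^{K_g})\ge(1+o(1))\max(1,\varpi_gt^{3g-3}).
\end{equation}
By \eqref{eq:gap}, the terms with $k\ge k_*$ and $m\ge m_*$ are negligible against \eqref{eq:floor}. Note also that $3^3<288^2/(e\pi^6)<4^3$.

Consider the terms with $k\le k_*$. They satisfy $W(k)\sim U(k)$ uniformly, by \eqref{eq:trunc}, \eqref{eq:small} and Proposition~\ref{pr:forest}. For $t\le4g^{1/3}$ their sum is thus asymptotic to $M_g^-(t)$, by \eqref{eq:Usum}. For $t\ge4g^{1/3}$ their sum is at most $t^{k_*}\le e^{-cg}\varpi_gt^{3g-3}$, which is negligible.

Consider the terms with $m\le m_*$. For $t\le3g^{1/3}$ their sum is at most $e^{o(g)}\varpi_gt^{3g-3}\le e^{-cg}$. For $t\ge3g^{1/3}$ put $z=12/(5t)$. By \eqref{eq:top} their sum is asymptotic to
\[
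\varpi_gt^{3g-3}\sum_{m\le m_*}\frac{(Nz)^m}{m!}\,e^{NG_1(m/N)}.
\]
Apply Lemma~\ref{lm:poisson} with $Q=m_*$ and $f^*=Nu$, where $u=ze^{G_1'(u)}$. The last sum is asymptotic to the exponential of
\[
N\big(u+G_1(u)-uG_1'(u)\big)=N\big(z+\tfrac59z^2+\tfrac{37}{54}z^3+O(z^4)\big).
\]
Since $Nz^4\to0$, these terms contribute $(1+o(1))M_g^+(t)$.
\end{proof}

\begin{Remark}\label{rm:complex}
Apply \eqref{eq:L1} at $|t|$ and \eqref{eq:Hsum} at $t$. This shows that \eqref{eq:modP} holds locally uniformly in the unbounded complex domain $|t|-\operatorname{Re}t<2$, with relative error $O\big(g^{(|t|-\operatorname{Re}t)/2-1}\big)$.
\end{Remark}

\section{Further questions}

The main problem left open is to find an asymptotic equivalent of $p_g(k)$ at and between the two transitions. There the root and the pairs of pants interact through many edges. We expect that the root then carries more than $\sqrt X$ labels equal to $1$, which is beyond the range where Lemma~\ref{lm:corr} gives an equivalent. A finer estimate of such correlators, combined with the cluster expansion of Section~\ref{ss:clusters}, should also determine the widths of the two critical windows.

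\end{document}
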